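\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
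\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title[Integrable hierarchies on SUSY W-algebras]{Integrable hierarchies on supersymmetric W-algebras of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the supersymmetric bi-Hamiltonian hierarchies of Carpentier and Suh to Lax operators whose spectral term depends on the fields and whose constant part need not have a semisimple square. For basic Lie superalgebras we prove that the hierarchy has infinitely many linearly independent flows exactly when this constant part is not nilpotent. We deduce that every SUSY W-algebra attached to an $\osp(1|2)$ subalgebra of $\gl(m|n)$, $\fsl(m|n)$, $\psl(n|n)$ or $\osp(m|2n)$ carries an integrable hierarchy of Lax equations. Outside of one explicit orthosymplectic family, which contains the super KdV hierarchy, these hierarchies are bi-Hamiltonian for two local brackets.
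\end{abstract}

\maketitle

\section{Introduction}

The construction of Drinfeld and Sokolov \cite{DS} attaches a bi-Hamiltonian hierarchy to the principal W-algebra of a simple Lie algebra. It rests on a semisimple element $f+zs$ of the loop algebra, and for many nilpotent elements $f$ there is no such element \cite{DKV13}. For Lie algebras this difficulty has been largely overcome. De Sole, Kac and Valeri \cite{DKV18} obtained integrable hierarchies on all W-algebras of classical type, and with Jibladze \cite{DJKV} they treated all but seven nilpotent orbits of the exceptional types.

\vskip 2mm

The supersymmetric (SUSY) theory is less complete. After the work of Inami and Kanno \cite{IK} and of Delduc and Gallot \cite{DG}, it was formulated by Carpentier and Suh \cite{CS} in the language of SUSY Poisson vertex algebras (SUSY PVAs) \cite{HK}. They start from a $\Z$-graded Lie superalgebra $\g$ with an invariant form, a subalgebra $\n\subset\g_{>0}$, an ideal $\m$ of $\n$ and an odd element $f\in\g_{-i}$ such that, with $\fb=\m^\perp$,
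\[
\text{(A-1) }\ \g_{\geq i}\subset\m,\qquad
\text{(A-2) }\ [f,\n]\subset\fb,\qquad
\text{(A-3) }\ \ad f|_{\n}\text{ is injective}.
\]
These data define a SUSY PVA $\cW=\cW(\g,\n,\m,f)$. The main theorem of \cite{CS} gives commuting bi-Hamiltonian flows on $\cW$, provided that there is a homogeneous odd element $s$ of positive degree with
\[
\text{(A-4) }\ [s,\n]=0,\qquad\qquad
\text{(A-5) }\ \ad\,(f+zs)^2\text{ is semisimple}.
\]
The linear independence of the Hamiltonians is proved there for one example.

Both assumptions are restrictive for the usual SUSY W-algebras $\cW(\bar\g,f)$, for which $f$ lies in an $\osp(1|2)$ subalgebra and $\n=\m=\g_{>0}$. In $\gl(m|n)$, for instance, (A-4) forces $s$ to have maximal degree, and this component has no nonzero odd element when $f$ has a single Jordan block of maximal size. The construction of integrable systems on every $\cW(\bar\g,f)$ was set as a goal in \cite{CS24}. That paper treats the principal nilpotent elements of $\gl(n|n)$ and $\gl(n+1|n)$, and in the second case its hierarchy is Hamiltonian for a new bracket, of parity opposite to that of the W-algebra bracket.

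\vskip 2mm

In this paper we weaken (A-4), remove (A-5) and decide when the flows are linearly independent. Let $\cL=D+f+Q$ be the universal Lax operator of $\cW$. We consider
\[
\cL(z)=\cL+zA(f+Q),\qquad \Lambda=f+zAf,
\]
where $A:\g\to\g$ is a linear map subject to the algebraic conditions of Definition \ref{def:spectral}. We call $A$ a \emph{spectral map}. Any $s$ satisfying (A-4) gives one, with $Af=s$ and $A\fb=0$. Let $\cZ$ be the center of the generalized null space of $\ad\Lambda$ in $\g(\!(z^{-1})\!)$. Our first result is proved in Sections \ref{sec:spectral} and \ref{sec:hier}.

\begin{theorem}\label{thm:A}
Assume (A-1)--(A-3) and let $A:\g\to\g$ be a spectral map.
\begin{enumerate}
\item There are a local SUSY PVA bracket $\{\,{}_\chi\,\}_2$ on $\cW$, compatible with the W-algebra bracket $\{\,{}_\chi\,\}_1$, and functionals $\smallint h_C$, $C\in\cZ$, in involution for both brackets, such that
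\[
\frac{d\phi}{dt_C}:=\{h_C{}_\chi\phi\}_1|_{\chi=0}=\{h_{zC}{}_\chi\phi\}_2|_{\chi=0},\qquad\phi\in\cW .
\]
These flows supercommute and are induced by Lax equations for $\cL(z)$.
\item For $C\in\cZ\cap z\g[z]$, the flow $d/dt_C$ is zero if and only if $C$ is central in $\g[z]$.
\item If $\g$ is basic or equal to $\gl(m|n)$, the flows span an infinite dimensional space if and only if $\ad\Lambda$ is not nilpotent.
\end{enumerate}
\end{theorem}

Part (1) contains the main theorem of \cite{CS}, and part (2) shows that the hierarchies of \cite{CS} are infinite as soon as $\ad\Lambda^2\neq0$. We also prove a version for twisted loop superalgebras, without the second bracket. In Section \ref{sec:classical} we construct spectral maps in all classical types, which gives our second result.

\begin{theorem}\label{thm:B}
Let $\g$ be $\gl(m|n)$ with $(m,n)\neq(1,1)$, $\fsl(m|n)$ with $m\neq n$, $\psl(n|n)$ with $n\geq2$, or $\osp(m|2n)$. Let $f$ be the odd lowering element of any $\osp(1|2)$ subalgebra. Then $\cW(\bar\g,f)$ carries infinitely many linearly independent commuting flows, given by Lax equations and generated by Hamiltonians in involution for the W-algebra bracket.

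The hierarchy is bi-Hamiltonian as in Theorem \ref{thm:A}(1), unless $\g=\osp(m|2n)$ and all Jordan blocks of $f$ of maximal size in $\C^{m|2n}$ have dimension $(2k-1|2k)$ for some $k\geq 1$.

For $\gl(m|n)$ and $\fsl(m|n)$, the same conclusions hold for every nonzero odd nilpotent element $f$ and every pyramid grading.
\end{theorem}

This reaches the goal of \cite{CS24} in the classical types. For the excluded orthosymplectic family we do not claim a second local bracket. Its first member is the super KdV hierarchy \cite{MR}, whose known second structure is nonlocal \cite{OP}. For the exceptional superalgebras we treat only the case of Example \ref{ex:minimal}. Section \ref{sec:example} works out $\fsl(2|1)$ and $\osp(1|2)$.

\vskip 2mm

Several ideas and special cases are due to others. The dressing method comes from \cite{DS}. Its supersymmetric form, for twisted loop superalgebras and semisimple $\Lambda^2$, is in \cite{DG}. For the principal nilpotent element of $\fsl(n+1|n)$, our Lax operator is that of the known second series of $N=2$ KdV hierarchies, see \cite{Liu} and \cite[\S3.3]{DG}. A field dependent spectral term already appears in the latter reference, and \cite[\S4.2]{DG} has related examples such as $N=4$ KdV. Our twisted construction extends the $\osp(2|2)^{(2)}$ example of \cite{IK}. For Lie algebras, elements $\Lambda$ which are not semisimple were used in \cite{DJKV}. Taking a Lie derivative to produce a second bracket is a standard device, see \cite{Ser}, and the maps of Section \ref{sec:classical} were suggested by the compatible Lie brackets $xEy-yEx$ on matrices, see \cite{GS}.

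\section{SUSY Poisson vertex algebras and generalized W-algebras}

\subsection{Hamiltonian derivations}
We follow the conventions of \cite[\S2]{CS} for SUSY PVAs. The odd derivation is $D$, we write $a'=Da$, and $\smallint a$ is the class of $a$ modulo the image of $D$. The derivation $\cX_a=\{a{}_\chi\,\cdot\,\}|_{\chi=0}$ depends only on $\smallint a$. One sets $\{\smallint a,\smallint b\}=\smallint\cX_ab$. If this bracket vanishes, then $\cX_a$ and $\cX_b$ supercommute, by the Jacobi identity.

A derivation is not determined by its action on functionals, since $D^2$ acts on them by zero. For this reason we use test variables. Let $\cT$ be the superalgebra of differential polynomials in infinitely many even and odd variables. We put $\mathcal{V}_\cT=\mathcal{V}\otimes\cT$ for a differential superalgebra $\mathcal V$, and we extend $\chi$-brackets by making $\cT$ central. For a test variable $\vartheta$ which does not occur in $a$ and $b$,
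\begin{equation}\label{eq:test}
\smallint\vartheta a=0\ \Longrightarrow\ a=0,\qquad\qquad
\cX_{a\vartheta}\,b=\sum_{k\geq0}\pm\,(a_{(k)}b)\,D^k\vartheta .
\end{equation}
The first statement follows by applying $\delta/\delta\vartheta$, and the second is the left Leibniz rule. In particular $\{a{}_\chi b\}=0$ if and only if $\cX_{a\vartheta}b=0$. The Jacobi identity plays no role here.

\subsection{Generalized W-algebras and Lax operators}
Throughout, $\g$ is a finite dimensional $\Z$-graded Lie superalgebra with an even nondegenerate supersymmetric invariant form which pairs $\g_k$ with $\g_{-k}$. All subspaces are graded by degree and parity. We fix $\n$, $\m$, $\fb$ and $0\neq f\in\g_{-i}$, $i>0$, as in the introduction, satisfying (A-1)--(A-3). Then
\[
\g_{\geq0}\subset\n^\perp\subset\fb\subset\g_{>-i},\qquad [\n,\fa]\subset\fb,\qquad\text{where }\ \fa:=\C f\oplus\fb .
\]
The bracket, the form, linear maps and derivations are extended to tensor products by the Koszul sign rule. For any operator $L=D+J$, with $J$ odd and $\g$-valued, integration by parts gives
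\begin{equation}\label{eq:inv}
\smallint([X,L]\,|\,Y)=\smallint(X\,|\,[L,Y]).
\end{equation}
If $T$ is even and has only components of positive degree, and $\delta$ is a derivation of the coefficients which supercommutes with $D$, then
\begin{equation}\label{eq:exp}
\delta(e^{\ad T}L)=e^{\ad T}(\delta L)+[R,e^{\ad T}L],\qquad R=\sum_{k\geq0}\frac{(\ad T)^k}{(k+1)!}\,\delta T .
\end{equation}
This follows from $e^{\ad T}\delta=\delta-R$.

The affine SUSY PVA is $\cP(\bar\g)=S(\C[D]\otimes\bar\g)$, with $\{\bar x{}_\chi\bar y\}=(-1)^{p(x)}(\overline{[x,y]}+\chi(x|y))$. Choose a complement $\fb_-$ of $\m$ in $\g$ and homogeneous bases $(q^t)$, $(q_t)$ of $\g$ with $(q^t|q_{t'})=\delta_{t,t'}$, such that $(q^t)_{t\in I}$ spans $\fb$ and $(q_t)_{t\in I}$ spans $\fb_-$. Set
\[
\cP=S(\C[D]\otimes\bar\fb_-),\qquad Q=\sum_{t\in I}q^t\otimes\bar q_t,\qquad\cL=D+f+Q .
\]
Let $\pi:\cP(\bar\g)\to\cP$ be the differential homomorphism which fixes $\cP$ and sends $\bar x$ to $(f|x)$ for $x\in\m$. For an odd $Q_1\in\fb\otimes\cP$, we denote the substitution $Q\mapsto Q_1$ by $a\mapsto a(Q_1)$.

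\begin{proposition}[{\cite[\S3]{CS}}]\label{prop:CS}
The subalgebra
\[
\cW=\{a\in\cP\mid\pi\{\bar n{}_\chi a\}=0\text{ for all }n\in\n\}
\]
is a SUSY PVA for $\{a{}_\chi b\}_1=\pi\{a{}_\chi b\}$. There is an even $G\in\n\otimes\cP$ such that $e^{\ad G}\cL=D+f+Q^c$, where $Q^c\in\fb\otimes\cW$ takes its values in a prescribed complement of $[f,\n]$ in $\fb$. Moreover $a(Q^c)=a$ for all $a\in\cW$.
\end{proposition}

Thus $a\mapsto a(Q^c)$ is a differential retraction of $\cP$ onto $\cW$, and $\cW/D\cW$ embeds in $\cP/D\cP$.

For $Y\in\fb\otimes\cP_\cT$, let $\partial_Y$ be the derivation of $\cP_\cT$ which supercommutes with $D$, kills $\cT$ and satisfies $\partial_YQ=Y$. We call $X\in\g\otimes\cP_\cT$ a \emph{gradient} of $a\in\cP_\cT$ if
\begin{equation}\label{eq:grad}
\smallint\partial_Ya=\smallint(Y|X)\qquad\text{for all }Y\in\fb\otimes\cT .
\end{equation}
The element $\sum_{t\in I}q_t\otimes\delta a/\delta\bar q_t$ is a gradient. By \eqref{eq:test}, gradients are unique modulo $\m\otimes\cP_\cT$. Substituting for the test variables, we see that \eqref{eq:grad} holds for all $Y\in\fb\otimes\cP_\cT$.

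\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}
\item An element $a\in\cP$ lies in $\cW$ if and only if $\partial_{[U,\cL]}a=0$ for all $U\in\n\otimes\cT$. This equality then holds for all $U\in\n\otimes\cP_\cT$.
\item If $Y\in\fb\otimes\cP$ and $\partial_Y\cW=0$, then $Y=[U,\cL]$ for some $U\in\n\otimes\cP$.
\item Let $X$ be a gradient of $a\in\cW_\cT$. Then $[X,\cL]\in\fb\otimes\cP_\cT$, and the Hamiltonian derivation of $a$ for $\{\,{}_\chi\,\}_1$ is the restriction of $-\partial_{[X,\cL]}$.
\item If $a\in\cP$ has a gradient $X\in\g\otimes\cP$ with $[X,\cL]\in\n^\perp\otimes\cP$, then $\smallint a=\smallint a(Q^c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\cP(\bar\g)_\cT$ put $a_t=\delta a/\delta\bar q_t$, $\nabla a=\sum q_t\otimes a_t$ and $J=\sum q^t\otimes\bar q_t$, where $t$ runs over all indices. The master formula \cite[\S2]{CS} for the affine bracket reads
\begin{equation}\label{eq:affine}
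\cX_a\bar y=\sum_t(-1)^{p(a_t)(p(y)+1)+p(q_t)}\big(\overline{[q_t,y]}\,a_t+(q_t|y)\,a_t'\big)=-([\nabla a,D+J]\,|\,y).
\end{equation}
Note that $\pi(D+J)=\cL$.

(1) By \eqref{eq:affine}, $\pi\cX_{\bar n\vartheta}=-\partial_{[n\otimes\vartheta,\cL]}$ on $\cP$. The first claim follows from \eqref{eq:test}, and the second by substitution for $\vartheta$.

(2) Apply $\partial_Y$ to $e^{\ad G}\cL=D+f+Q^c$. By \eqref{eq:exp}, $e^{\ad G}Y+[R,e^{\ad G}\cL]=0$ with $R\in\n\otimes\cP$. Take $U=-e^{-\ad G}R$.

(3) By (1) and \eqref{eq:inv}, $\smallint(U|[\cL,X])=0$ for all $U\in\n\otimes\cT$. Hence $[X,\cL]$ takes its values in $\n^\perp\subset\fb$. For $X=\nabla a$ the formula is the image of \eqref{eq:affine} under $\pi$. By (1) it does not depend on the choice of the gradient.

(4) Write $\cL_\epsilon=e^{\epsilon\ad G}\cL=D+f+Q_\epsilon$. By \eqref{eq:grad} and \eqref{eq:inv},
\[
\tfrac{d}{d\epsilon}\smallint a(Q_\epsilon)=\smallint\big([G,\cL_\epsilon]\,\big|\,X(Q_\epsilon)\big)=\smallint\big(G\,\big|\,[\cL,X](Q_\epsilon)\big)=0 .\qedhere
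\]
\end{proof}

\section{Spectral maps and compatible brackets}\label{sec:spectral}

\subsection{Spectral maps}
To include twisted loop superalgebras, we fix $r\geq1$ and a finite dimensional $\Z/r\Z$-graded Lie superalgebra $\tg=\bigoplus_k\tg^k$ with $\tg^0=\g$. We assume that $\tg$ has a compatible $\Z$-grading and an even nondegenerate supersymmetric invariant form, both extending those of $\g$, such that $\tg^k_l$ is paired with $\tg^{-k}_{-l}$. Theorem \ref{thm:A} concerns the case $r=1$, in which $\tg^k=\g$ for all $k$.

Let $A:\g\to\tg^1$ be an even linear map, homogeneous of degree $\ell\geq i$. Define $A^*:\tg^{-1}\to\g$ by $(Ay|x)=(y|A^*x)$, and put $\Gamma=\frac12AA^*$.

\begin{definition}\label{def:spectral}
We call $A$ a \emph{spectral map} if, for all $n\in\n$, $y\in\fa$ and $x\in\tg^{-1}$,
\begin{itemize}
\item[(S-1)] $An=0$ and $A[n,y]=[n,Ay]$,
\item[(S-2)] $A\big([A^*x,y]-[x,Ay]\big)-[A^*x,Ay]=[\Gamma x,y]+\Gamma[x,y]$ and $[\Gamma x,Ay]=0$,
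\item[(S-3)] if $r=1$, then $A^2=0$ and $\Gamma\g\subset\m$.
\end{itemize}
We then set $\cS=A(f+Q)$, $\cL(z)=\cL+z\cS$ and $\Lambda=f+zAf$.
\end{definition}

\begin{remark}\label{rem:N}
Assume (S-1). Let $N:\tg^{-1}\to\g$ be an even map such that $(Ay|x)=(y|Nx)$ for $y\in\fb$. Then $N-A^*$ takes its values in $\m$. By (S-1), neither $\Gamma$ nor (S-2) changes when $A^*$ is replaced by $N$. Moreover (S-1) and the invariance of the form give
\begin{equation}\label{eq:perp}
Nx\in\n^\perp,\qquad[Nx,y]-[x,Ay]\in\n^\perp\qquad(y\in\fa).
\end{equation}
Since $\n^\perp\subset\fb$, only the restriction of $A$ to $\fa$ enters (S-1) and (S-2).
\end{remark}

\begin{example}\label{ex:const}
Let $s\in\tg^1$ be odd and homogeneous of positive degree, with $[s,\n]=0$. Put $Af=s$, and let $A$ vanish on a graded complement of $\C f$ containing $\fb$. Then (S-1) holds because $[\n,\fa]\subset\fb$. We may take $N=0$ in Remark \ref{rem:N}, so $\Gamma=0$ and (S-2) holds. If $r=1$, then $A^2=0$ because $s\in\fb$. Hence $A$ is a spectral map, and for $r=1$ the operator $\cL(z)$ is that of \cite{CS}.
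\end{example}

\begin{example}\label{ex:minimal}
Let $\g$ be basic, with isotropic odd roots $\alpha_1,\alpha_2$ that generate a subalgebra $\fsl(2|1)$ with Chevalley generators $e_1,e_2,f_1,f_2$. Put $f=f_1+f_2$, $E=[e_1,e_2]$, $F=[f_1,f_2]$ and $h=[e_1,f_1]$. Grade $\g$ by the coroot of $\alpha_1+\alpha_2$, take $\n=\m=\g_{>0}$, and assume that $\g_{\geq2}=\C E$. This occurs in $D(2,1;\alpha)$, $G(3)$ and $F(4)$, with $E$ in an $\fsl_2$ ideal of the even part. Define
\[
Af=e_1,\qquad Ay=c\,(h|y)E\quad(y\in\fb),\qquad c=-(E|F)^{-1},
\]
and extend $A$ by zero on a complement of $\fa$. Since $[e_1,F]=[h,f]$, we have $([n,e_1]|F)=-([n,f]|h)$ for $n\in\g_1$. This is the only nontrivial case of (S-1). Take $Nx=c(E|x)h$. Then $\Gamma=0$, as $(h|h)=0$, and (S-2) becomes $(x|[h,Ay])E=(x|E)[h,Ay]$. It holds because $[h,A\fa]\subset\C E$. Finally $A^2=0$ since $A\g\subset\n$. As $\Lambda^2=F+zh$ and $F$ lowers the degree, $\ad\Lambda$ is not nilpotent. So Theorem \ref{thm:A} gives an infinite bi-Hamiltonian hierarchy.
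\end{example}

Fix a spectral map $A$. For $X\in\tg^{-1}\otimes\cP_\cT$ put
\[
\Delta(X)=A\big([A^*X,\cL]-[X,\cS]\big)-[A^*X,\cS].
\]
Conditions (S-1) and (S-2) give, for $U\in\n\otimes\cP_\cT$,
\begin{gather}
A[U,\cL]=[U,\cS],\label{eq:S1}\\
\Delta(X)=[\Gamma X,\cL]+\Gamma[X,\cL],\qquad[\Gamma X,\cS]=0.\label{eq:S2}
\end{gather}
The terms containing $D$ agree because $A\n=0$ and $AA^*=2\Gamma$. Since $\Gamma$ is self-adjoint, $(\Gamma[x',Ay]|x)=(x'|[Ay,\Gamma x])=0$ for $x'\in\tg^{-2}$. Therefore
\begin{equation}\label{eq:S2dual}
\Gamma[X,\cS]=0\qquad\text{for }X\in\tg^{-2}\otimes\cP_\cT .
\end{equation}

\subsection{The second SUSY PVA structure}
In this subsection $r=1$. As $\ell\geq i$, we have $\cS\in\fb\otimes\cP$, and $\xi=\partial_\cS$ is an even derivation. It is locally nilpotent, because $\xi^2Q=A\cS=0$. Evaluating on $Q$, we find
\begin{equation}\label{eq:xi}
[\xi,\partial_Y]=\partial_{\xi Y-AY},\qquad Y\in\fb\otimes\cP_\cT .
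\end{equation}
By \eqref{eq:S1}, $\xi$ commutes with $\partial_{[U,\cL]}$ for $U\in\n\otimes\cT$. Hence $\xi\cW\subset\cW$ by Lemma \ref{lem:basic}(1). Define brackets on $\cW$ recursively by
\[
\{a{}_\chi b\}_{k+1}=\{\xi a{}_\chi b\}_k+\{a{}_\chi\xi b\}_k-\xi\{a{}_\chi b\}_k,\qquad k\geq1,
\]
and write $\cX^k_a=\{a{}_\chi\,\cdot\,\}_k|_{\chi=0}$.

\begin{proposition}\label{prop:pencil}
The bracket $\{\,{}_\chi\,\}_2$ is a SUSY PVA bracket on $\cW$, compatible with $\{\,{}_\chi\,\}_1$. If $X$ is a gradient of $a$, then $\cX^2_a$ is the restriction of $-\partial_{\Pi X}$, where
\begin{equation}\label{eq:Pi}
\Pi X=[A^*X,\cL]+A[X,\cL]-[X,\cS].
\end{equation}
\end{proposition}

\begin{proof}
For $c\in\C$, the map $e^{c\xi}$ is a differential automorphism of $\cW$. Therefore
\begin{equation}\label{eq:transport}
e^{-c\xi}\{e^{c\xi}a{}_\chi e^{c\xi}b\}_1=\sum_{k\geq0}\frac{c^k}{k!}\{a{}_\chi b\}_{k+1}
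\end{equation}
is a SUSY PVA bracket. Each $\{\,{}_\chi\,\}_k$ then satisfies the axioms which are linear in the bracket, namely all but the Jacobi identity. It suffices to show that $\{\,{}_\chi\,\}_3=0$. Indeed, \eqref{eq:transport} is then equal to $\{\,{}_\chi\,\}_1+c\{\,{}_\chi\,\}_2$, and the coefficient of $c^2$ in its Jacobi identity is the Jacobi identity for $\{\,{}_\chi\,\}_2$.

Let $X$ be a gradient of $a\in\cW_\cT$. For $Y\in\fb\otimes\cT$, equation \eqref{eq:xi} gives $\partial_Y\xi a=\xi\partial_Ya+\partial_{AY}a$. So $\xi X+A^*X$ is a gradient of $\xi a$. By definition $\cX^{k+1}_a=\cX^k_{\xi a}-[\xi,\cX^k_a]$. Using Lemma \ref{lem:basic}(3) and \eqref{eq:xi}, we get $\cX^2_a=-\partial_{Y_2}$ with
\[
Y_2=[\xi X+A^*X,\cL]-\xi[X,\cL]+A[X,\cL]=\Pi X .
\]
We repeat this step, using $A^2=(A^*)^2=0$ and $\xi\cS=0$. It gives $\cX^3_a=-\partial_{Y_3}$ with
\begin{align*}
Y_3&=\Pi A^*X+A\Pi X-\big(\xi(\Pi X)-\Pi\xi X\big)\\
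&=\big(A[A^*X,\cL]-[A^*X,\cS]\big)+\big(A[A^*X,\cL]-A[X,\cS]\big)-\big([A^*X,\cS]+A[X,\cS]\big)\\
&=2\Delta(X).
\end{align*}
Since $\Gamma$ is self-adjoint with values in $\m$, it kills $\fb$. By Lemma \ref{lem:basic}(3), $\Gamma[X,\cL]=0$. So $Y_3=2[\Gamma X,\cL]$ by \eqref{eq:S2}, and $\partial_{Y_3}$ vanishes on $\cW$ by Lemma \ref{lem:basic}(1). This holds for all $a\in\cW_\cT$, hence $\{\,{}_\chi\,\}_3=0$ by \eqref{eq:test}.
\end{proof}

\begin{remark}
In Example \ref{ex:const}, $\xi$ is induced by the derivation $\bar x\mapsto(s|x)$ of $\cP(\bar\g)$, which commutes with $\pi$. So $\{\,{}_\chi\,\}_2$ is the reduction of $(-1)^{p(x)+1}(s|[x,y])$, which is the second bracket of \cite{CS}.
\end{remark}

\section{SUSY Drinfeld-Sokolov hierarchies}\label{sec:hier}

Let $A$ be a spectral map, with $r$ arbitrary. Let $\hg\subset\tg(\!(z^{-1})\!)$ consist of the series $M=\sum M^kz^k$ with $M^k\in\tg^k$. We write $M^+=\sum_{k\geq0}M^kz^k$. The form on $\hg$ is the coefficient of $z^0$ in the $\C(\!(z^{-1})\!)$-bilinear extension of the form of $\tg$. Tensor products with $\hg$ are completed in $z^{-1}$. We give $z$ the degree $-\ell$. Then $\Lambda$ has degree $-i$, and
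\[
\cL(z)=D+\Lambda+(Q+zAQ),\qquad Q+zAQ\in\hg_{>-i}\otimes\cP .
\]

\subsection{The Hamiltonians}
The superalgebra $\hg$ is finite dimensional over $\C(\!(z^{-r})\!)$. Hence we have the Fitting decomposition
\[
\hg=\cK\oplus\cI,\qquad\cK=\ker(\ad\Lambda)^k,\quad\cI=\operatorname{im}(\ad\Lambda)^k\qquad(k\gg0).
\]
Both summands are graded, and $\ad\Lambda$ is bijective on $\cI$. Put $\Lambda^2=\frac12[\Lambda,\Lambda]$. Then $\cK$ is the generalized null space of the even derivation $\ad\Lambda^2=(\ad\Lambda)^2$, so it is a subalgebra, and it contains $\Lambda$. Let $\cZ$ be the center of $\cK$.

\begin{lemma}\label{lem:dress}
There is a unique even $T\in\cI_{>0}\otimes\cP$ such that
\[
e^{\ad T}\cL(z)=D+\Lambda+K\qquad\text{with }K\in\cK_{>-i}\otimes\cP .
\]
Both $T$ and $K$ vanish at $Q=0$.
\end{lemma}

\begin{proof}
In degree $k>-i$ the equation reads $K_k+[\Lambda,T_{k+i}]=R_k$, where $R_k$ depends only on $\cL(z)$ and on the $T_l$ with $l<k+i$. Since $\ad\Lambda:\cI_{k+i}\to\cI_k$ is bijective, it determines $K_k$ and $T_{k+i}$. By induction all $R_k$ vanish at $Q=0$.
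\end{proof}

\begin{definition}
For $C\in\cZ$ we set
\[
h_C=(K|C)(Q^c)\in\cW,\qquad M_C=e^{-\ad T}C,\qquad B_C=M_C^++A^*M_C^{-1}+z\Gamma M_C^{-1}.
\]
As above, $M_C^k$ denotes the coefficient of $z^k$ in $M_C$.
\end{definition}

The element $C$ supercommutes with $D+\Lambda+K$, so $[M_C,\cL(z)]=0$. Together with \eqref{eq:S2dual}, this gives
\begin{equation}\label{eq:rec}
[M_C^k,\cL]=-[M_C^{k-1},\cS]\ \text{ for all }k,\qquad\Gamma[M_C^k,\cL]=0\ \text{ for }k\equiv-1\bmod r .
\end{equation}

\begin{lemma}\label{lem:gradh}
For all $Y\in\fb\otimes\cP_\cT$,
\begin{equation}\label{eq:varh}
\smallint\partial_Yh_C=\smallint(\partial_Y\cL(z)\,|\,M_C).
\end{equation}
In particular, $M_C^0+A^*M_C^{-1}$ is a gradient of $h_C$.
\end{lemma}

\begin{proof}
By \eqref{eq:exp}, $\partial_YK=e^{\ad T}\partial_Y\cL(z)+[R,D+\Lambda+K]$ for some $R$. Pair this with $C$ and integrate. The last term disappears by \eqref{eq:inv}, which proves \eqref{eq:varh} with $(K|C)$ in place of $h_C$. Since $\partial_Y\cL(z)=Y+zAY$, the element $M_C^0+A^*M_C^{-1}$ is a gradient of $(K|C)$. By \eqref{eq:rec},
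\begin{equation}\label{eq:YC}
Y_C:=[M_C^0+A^*M_C^{-1},\cL]=[A^*M_C^{-1},\cL]-[M_C^{-1},\cS].
\end{equation}
By \eqref{eq:perp}, $Y_C\in\n^\perp\otimes\cP$. Lemma \ref{lem:basic}(4) now gives $\smallint(K|C)=\smallint h_C$.
\end{proof}

\subsection{Lax equations and bi-Hamiltonian structure}
We define $d/dt_C=\cX^1_{h_C}$. By Lemma \ref{lem:basic}(3), it is the restriction of $-\partial_{Y_C}$ to $\cW$.

\begin{theorem}\label{thm:main}
Let $A$ be a spectral map.
\begin{enumerate}
\item We have $\partial_{Y_C}\cL(z)=[B_C,\cL(z)]$. Thus $d/dt_C$ is induced by the Lax equation $d\cL(z)/dt_C=-[B_C,\cL(z)]$.
\item The functionals $\smallint h_C$, $C\in\cZ$, are in involution for $\{\,{}_\chi\,\}_1$, and the derivations $d/dt_C$ of $\cW$ supercommute.
\item If $r=1$, then $\cX^1_{h_C}=\cX^2_{h_{zC}}$, and the $\smallint h_C$ are also in involution for $\{\,{}_\chi\,\}_2$.
\end{enumerate}
\end{theorem}

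\begin{proof}
We write $M=M_C$.

(1) By \eqref{eq:rec}, $[M^+,\cL(z)]=[M^0,\cL]$. As $[\Gamma M^{-1},\cS]=0$, we obtain
\[
[B_C,\cL(z)]=Y_C+z\big([A^*M^{-1},\cS]+[\Gamma M^{-1},\cL]\big).
\]
On the other hand, \eqref{eq:YC}, \eqref{eq:S2} and \eqref{eq:rec} give
\[
AY_C-[A^*M^{-1},\cS]=\Delta(M^{-1})=[\Gamma M^{-1},\cL].
\]
Hence $[B_C,\cL(z)]=Y_C+zAY_C=\partial_{Y_C}\cL(z)$.

(2) For $C_1\in\cZ$, by (1), \eqref{eq:varh} and \eqref{eq:inv},
\[
\smallint\partial_{Y_C}h_{C_1}=\smallint([B_C,\cL(z)]\,|\,M_{C_1})=\smallint(B_C\,|\,[\cL(z),M_{C_1}])=0 .
\]
This holds in $\cP/D\cP$, and therefore in its subspace $\cW/D\cW$.

(3) Since $M_{zC}=zM$, a gradient of $h_{zC}$ is $M^{-1}+A^*M^{-2}$. From \eqref{eq:Pi} and \eqref{eq:rec},
\[
\Pi M^{-1}=Y_C-A[M^{-2},\cS],\qquad\Pi A^*M^{-2}=A[A^*M^{-2},\cL]-[A^*M^{-2},\cS].
\]
The sum of these is $Y_C+\Delta(M^{-2})=Y_C+[\Gamma M^{-2},\cL]$. As $\Gamma M^{-2}\in\m\otimes\cP$, the last term acts by zero on $\cW$. Proposition \ref{prop:pencil} gives $\cX^2_{h_{zC}}=\cX^1_{h_C}$. The final claim follows from (2), because $z\cZ=\cZ$.
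\end{proof}

\subsection{Linear independence of the flows}
Let $\mathfrak z$ be the center of $\tg$. In this subsection we assume:
\begin{itemize}
\item[(C)] every element of $\tg$ which supercommutes with $\fa$ lies in $\mathfrak z$.
\end{itemize}
This is no restriction when $r=1$.

\begin{lemma}\label{lem:center}
If $c\in\g$ and $[c,\fa]=0$, then $c$ is central in $\g$.
\end{lemma}

\begin{proof}
We may assume that $c$ has pure parity. Since $[c,\fb]=0$, the space $[c,\g]$ lies in $\fb^\perp=\m$. Since $[c,f]=0$, it is stable under $\ad f$. On this space $\ad f$ is nilpotent, and it is injective by (A-3). Hence $[c,\g]=0$.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $R$ be a polynomial in $z$ with coefficients in $\tg\otimes\cP$. If $[R,\cL(z)]=0$, then $R\in\mathfrak z[z]$.
\end{lemma}

\begin{proof}
Let $R^kz^k$ be the lowest term of $R$, so that $[D,R^k]=-[f+Q,R^k]$. Suppose that $R^k$ is not constant, and let $l$ be maximal such that some variable $D^l\bar q_t$ occurs in it. Then $D^{l+1}\bar q_t$ occurs on the left hand side but not on the right, which is absurd. So $R^k\in\tg$, and the equation says that $[\fa,R^k]=0$. By (C), $R^k\in\mathfrak z$. Subtract $R^kz^k$ from $R$ and repeat the argument.
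\end{proof}

\begin{theorem}\label{thm:indep}
Let $C\in\cZ\cap z\tg[z]$. Then $d/dt_C$ vanishes on $\cW$ if and only if $C\in\mathfrak z[z]$.
\end{theorem}

\begin{proof}
If $C$ is central, then $M_C=C$, so $M_C^0=M_C^{-1}=0$ and $Y_C=0$. Conversely, suppose that $d/dt_C=0$. By Lemma \ref{lem:basic}(2), $Y_C=[U,\cL]$ for some $U\in\n\otimes\cP$. Then $\partial_{Y_C}\cL(z)=[U,\cL(z)]$ by \eqref{eq:S1}, and Theorem \ref{thm:main}(1) gives $[B_C-U,\cL(z)]=0$. By Lemma \ref{lem:poly}, $B_C-U\in\mathfrak z[z]$. Now set $Q=0$. Then $M_C$ becomes $C$, and so does $B_C$, because $C$ contains only positive powers of $z$. As $U$ does not depend on $z$, we conclude that $C\in\mathfrak z[z]$.
\end{proof}

Under (A-4) and (A-5) we have $\Lambda^2\in\cZ$. So the flows of \cite{CS} attached to $z^k\Lambda^2$, $k\geq1$, are linearly independent whenever $\ad\Lambda^2\neq0$. Without (A-5) we have the following criterion.

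\begin{corollary}\label{cor:infinite}
Assume that $\ad\tg_{\bar0}\subset\End\tg$ is the Lie algebra of an algebraic group, as is the case when $\tg$ is basic or $\gl(m|n)$. Then the flows $d/dt_C$ span an infinite dimensional space if and only if $\ad\Lambda$ is not nilpotent. In that case so do the functionals $\smallint h_C$.
\end{corollary}

\begin{proof}
If $\ad\Lambda$ is nilpotent, then $\cI=0$ and $M_C=C$. The flow $d/dt_C$ then depends only on $C^0$ and $C^{-1}$.

Suppose that $\ad\Lambda$ is not nilpotent. By the Jordan decomposition over $\C(\!(z^{-1})\!)$, the semisimple part of $\ad\Lambda^2$ is $\ad\sigma\neq0$ for some $\sigma\in\tg_{\bar0}(\!(z^{-1})\!)$. The subalgebra $\hg$ is the fixed locus of a semilinear automorphism of finite order of $\tg(\!(z^{-1})\!)$. This automorphism fixes $\Lambda^2$, hence it commutes with $\ad\sigma$. After averaging, we may assume that $\sigma\in\hg$. Then $\cK$ is the centralizer of $\sigma$ in $\hg$, so $\sigma\in\cZ$. Since $\cZ$ is graded, it contains a homogeneous component $C$ of $\sigma$ which is not central, and $C$ is a Laurent polynomial in $z$. For $k\gg0$, the elements $z^{rk}C$ lie in $\cZ\cap z\tg[z]$ and are linearly independent modulo $\mathfrak z[z]$. We conclude by Theorem \ref{thm:indep}.
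\end{proof}

Theorem \ref{thm:A} follows from Proposition \ref{prop:pencil}, Theorems \ref{thm:main} and \ref{thm:indep}, Lemma \ref{lem:center} and Corollary \ref{cor:infinite}.

\section{SUSY W-algebras of classical type}\label{sec:classical}

Let $\g$ and $f$ be as in Theorem \ref{thm:B}. We put $\g'=\fsl(n|n)$ if $\g=\psl(n|n)$, and $\g'=\g$ otherwise. Let $V$ be the defining representation of $\g'$. The form on $\g$ is induced by a nonzero multiple of $\str(xy)$.

Recall that finite dimensional $\osp(1|2)$-modules are completely reducible. In particular, an $\osp(1|2)$ subalgebra of $\g$ lifts to $\g'$. Its Cartan element grades $V$ and $\g$, with $f$ in degree $-1$. Each irreducible module is a single Jordan block of $f$, with degrees $-p,\dots,p$ for some $p\geq0$. Hence $\ad f$ is injective on $\g_{>0}$.

For an arbitrary odd nilpotent $f\in\gl(V)$, a \emph{pyramid grading} (compare \cite{EK}) is a grading of $V$ for which $f$ has degree $-1$ and $V$ is a sum of graded Jordan blocks whose intervals of degrees are nested. Such gradings always exist, and again $\ad f$ is injective on $\g_{>0}$. To see this, consider a nonzero homogeneous map of positive degree which supercommutes with $f$, from a block with degrees $[a,b]$ to a block with degrees $[a',b']$. It does not kill the top vector, so $b'>b$. Its image contains the bottom vector, so $a'>a$. Thus the two intervals are not nested.

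In both situations we take $\n=\m=\g_{>0}$ and $\fb=\g_{\geq0}$. Then (A-1)--(A-3) hold and $\cW=\cW(\bar\g,f)$. Let $d+1$ be the maximal size of a Jordan block of $f$, so that the degrees of $\End V$ range from $-d$ to $d$. Let $V_{\mathrm{top}}$ be the component of $V$ of highest degree.

We shall use the following observation. If the matrix $\Lambda^2$ has two distinct eigenvalues, then $\ad\Lambda$ is not nilpotent. Indeed, the semisimple part of $\Lambda^2$ is then not a scalar, and for the superalgebras under consideration only scalars act trivially in the adjoint representation.

\subsection{A family of spectral maps}
Suppose that $d\geq2$ is even. Let $U\subset V_{\mathrm{top}}$ be a subspace of pure parity on which $f^d$ is injective, and assume that
\[
V=V'\oplus V'',\qquad V'=U\oplus fU\oplus\dots\oplus f^dU,
\]
where $V''$ is graded and stable under $f$. Let $\kappa\in\End U$ satisfy $\kappa^2=1$ and fix a nonzero vector. Define an even operator $E$ of degree $d$ by
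\[
E(f^du)=\kappa u\quad(u\in U),\qquad E(f^kU)=0\quad(k<d),\qquad EV''=0 .
\]
For $b\in\End U$, let $\hat b$ be the operator $f^ku\mapsto f^kbu$, extended by zero on $V''$. The algebra $\cB=\{\hat b\mid b\kappa=\kappa b\}$ consists of even operators of degree $0$ which commute with $f$ and $E$. Since $d+1$ is odd,
\begin{equation}\label{eq:trace}
\str(\hat b_1\hat b_2)=(-1)^{p(U)}\tr(b_1b_2).
\end{equation}
So the supertrace form is nondegenerate on $\cB$. Let $\rho:\End V\to\cB$ be the orthogonal projection, and put
\[
\mu(x)=Ex+xE,\qquad A_0=\mu\circ(1-\rho),\qquad N=(1-\rho)\circ\mu .
\]
The maps $\mu$ and $\rho$ are self-adjoint, so $N$ is adjoint to $A_0$. As $\rho(\mathrm{Id})$ is the projector onto $V'$, we have $A_0(\mathrm{Id})=0$. For $x\in\End V$, define $c(x)\in\End U$ by requiring that the component of $xu$ in $f^dU$ be $f^dc(x)u$. Finally, let $\fa'=\C f\oplus\g'_{\geq0}$.

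\begin{proposition}\label{prop:matrix}
Assume that
\begin{enumerate}
\item[(a)] $c(x)$ commutes with $\kappa$ for all $x\in\g'$,
\item[(b)] $A_0\fa'\subset\g'$ and $N\g'\subset\g'$.
\end{enumerate}
Let $A:\g\to\g$ be induced by $A_0$ on $\fa$ and be zero on a graded complement of $\fa$. Then $A$ is a spectral map with $r=1$, and $\ad\Lambda$ is not nilpotent.
\end{proposition}

\begin{proof}
The identities to be checked are multilinear and involve only even maps. After extending scalars to a Grassmann algebra, we may therefore treat all arguments as even.

For reasons of degree, $En=nE=0$ if $n$ has positive degree, and $EyE=0$ if $y$ has degree at least $-1$. In particular $E^2=0$. The maps $\mu$ and $\rho$ commute with $\ad\cB$. Both vanish on $[E,\End V]$, the first because $E^2=0$ and the second because $[E,\cB]=0$.

\emph{Condition (S-1).} Let $n\in\n$ and $y\in\fa'$. Clearly $A_0n=0$. For $b\in\cB$ we have $\str(b[n,y])=\str([y,b]n)=0$, since $[y,b]$ has no component of negative degree. Thus $\rho[n,y]=0$, and $A_0[n,y]=\mu[n,y]=[n,\mu y]$. This equals $[n,A_0y]$, because $\mu\rho(y)$ has the maximal degree $d$.

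\emph{The map $\Gamma$.} Let $x\in\g'$ and $\alpha=\rho(xE)=\rho(Ex)$, so that $Nx=\mu x-2\alpha$. As $d$ is even, $\str(\hat bxE)=(-1)^{p(U)}\tr(b\,c(x)\kappa)$. By (a) and \eqref{eq:trace}, $\alpha=\widehat{c(x)\kappa}$. It follows that $ExE=\alpha E$, and
\[
A_0Nx=\mu(\mu x-2\alpha)=2ExE-4\alpha E=-2ExE .
\]
We put $\Gamma_0x=-ExE$ for all $x\in\End V$.

\emph{Condition (S-2).} We claim that, for $x\in\g'$ and $y\in(\End V)_{\geq-1}$,
\begin{equation}\label{eq:key}
A_0\big([Nx,y]-[x,A_0y]\big)-[Nx,A_0y]=[\Gamma_0x,y]+\Gamma_0[x,y].
\end{equation}
If $y\in\cB$, then $A_0y=0$ and $\ad y$ commutes with $A_0$ and $\Gamma_0$. Both sides are then equal to $2[\Gamma_0x,y]$. It remains to treat the case $\rho(y)=0$, in which $A_0y=\mu y$. Expanding the products, we find
\begin{align*}
[\mu x,y]-[x,\mu y]&=[E,xy+yx],\\
[\mu x,\mu y]&=[ExE,y]+E[x,y]E+[x,EyE].
\end{align*}
The map $A_0$ kills $[E,xy+yx]$. By the first line, $A_0([Nx,y]-[x,A_0y])=-2[\alpha,\mu y]$. Since $[Nx,A_0y]=[\mu x,\mu y]-2[\alpha,\mu y]$, the left hand side of \eqref{eq:key} is $-[\mu x,\mu y]$. The claim follows from the second line, as $EyE=0$.

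By (b), we may use $N$ in Remark \ref{rem:N}. For $\psl(n|n)$ we first compose $N$ with a graded linear section of $\g'\to\g$; the maps $A_0$ and $\Gamma_0$ kill $\mathrm{Id}$ and descend to the quotient. We conclude that $\Gamma$ is induced by $\Gamma_0$, and that \eqref{eq:key} is the first part of (S-2). The inclusions $\Gamma\g\subset\g_d$ and $A\g\subset\g_{\geq d-1}\subset\n$ give the second part of (S-2), as well as (S-3).

\emph{The element $\Lambda$.} We have $\Lambda=f+z(Ef+fE)=(1+zE)f(1+zE)$, which is conjugate to $\Lambda_1=(1+2zE)f$. If $\kappa u=u\neq0$, then $\Lambda_1^d(fu)=2z\,fu$ and $\Lambda_1(f^du)=0$. So $\Lambda^2$ has both a zero and a nonzero eigenvalue.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
By Theorem \ref{thm:main} and Corollary \ref{cor:infinite}, it suffices to find a spectral map such that (C) holds and $\ad\Lambda$ is not nilpotent, with $r=1$ outside of the excluded family.

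\vskip 2mm
\emph{Case 1: $\g$ is $\gl(m|n)$ or $\fsl(m|n)$, and $d$ is odd.} Let $v$ generate a Jordan block of maximal size. Let $s$ send $f^dv$ to $v$ and kill the other vectors of a Jordan basis. Then $s\in\g_d$ is odd, and Example \ref{ex:const} applies. On the chosen block, the eigenvalues of $\Lambda^2$ are all the roots of $\lambda^{(d+1)/2}=z$. On the other blocks they are zero. There are two distinct eigenvalues unless $V=\C^{1|1}$, which is excluded.

\vskip 2mm
\emph{Case 2: $\g$ is $\gl(m|n)$, $\fsl(m|n)$ or $\psl(n|n)$, and $d$ is even.} Let $V'$ be one block of maximal size and $V''$ the sum of the others. Then $\dim U=1$, and we take $\kappa=1$. Condition (a) is trivial. Condition (b) holds because $A_0\fa'$ lies in positive degrees and $\str(Nx)=\str(A_0(\mathrm{Id})x)=0$. So Proposition \ref{prop:matrix} applies.

\vskip 2mm
From now on $\g=\osp(V)$ for an even supersymmetric form $\langle\ ,\ \rangle$. We have $d=2p$ and $V_{\mathrm{top}}=V_p$, with $p\geq1$. Let $x\mapsto x^\dagger$ be the superadjoint, so that $\g=\{x\mid x^\dagger=-x\}$. The even form
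\[
\beta(u,w)=\langle u,f^dw\rangle,\qquad u,w\in V_p,
\]
is nondegenerate. Since $f^d=(f^2)^p$ and $f^2\in\g_{\bar0}$, we have $(f^d)^\dagger=(-1)^pf^d$. For odd $p$, the form $\beta$ is therefore alternating on the even part of $V_p$ and symmetric on its odd part.

\vskip 2mm
\emph{Case 3: $p$ is even, or $V_p$ has a nonzero even part.} If $p$ is even, let $U$ be a nonzero parity component of $V_p$, and let $\kappa=1$. If $p$ is odd, let $U$ be a plane in the even part of $V_p$ on which $\beta$ is nondegenerate, and let $\kappa=\mathrm{diag}(1,-1)$ in some basis of $U$. In both cases
\begin{equation}\label{eq:kappa}
\beta(\kappa u,w)=(-1)^p\beta(u,\kappa w),\qquad u,w\in U .
\end{equation}
We have $\langle f^ku,f^lw\rangle=\pm\delta_{k+l,d}\,\beta(u,w)$, with a sign which does not depend on $u,w\in U$. So $V'$ is nondegenerate, and we take $V''=(V')^\perp$. By \eqref{eq:kappa}, $\cB$ is stable under $\dagger$, and
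\[
\langle Ef^du,f^dw\rangle=\beta(\kappa u,w)=(-1)^p\beta(u,\kappa w)=\langle f^du,Ef^dw\rangle ,
\]
that is, $E^\dagger=E$. Hence $\rho$ and $\mu$ commute with $\dagger$, and (b) holds. Condition (a) is trivial for even $p$. Let $p$ be odd. If $x\in\g$ is odd, then $c(x)=0$. If $x\in\g$ is even, then $\beta(u,c(x)w)=\langle u,xw\rangle$ is an alternating form on the plane $U$. It is thus a multiple of $\beta$, and $c(x)$ is a scalar. So (a) holds and Proposition \ref{prop:matrix} applies.

\vskip 2mm
\emph{Case 4: $p$ is odd and $V_p$ is purely odd.} The blocks of maximal size then have dimension $(p\,|\,p+1)$, so this is the excluded family. Let $\tilde V=V\oplus\C u_0$ be an orthogonal sum, where $u_0$ is even, has degree $0$ and satisfies $\langle u_0,u_0\rangle=1$. The reflection in $u_0$ defines a $\Z/2\Z$-grading of $\tg=\osp(\tilde V)$, with $\tg^0=\g$. The $\g$-module $\tg^1$ is isomorphic to $V$ through $w\mapsto s_w$, where
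\[
s_wu_0=w,\qquad s_wx=-\langle w,x\rangle u_0\quad(x\in V).
\]
Since $\beta$ is symmetric, there is $v\in V_p$ with $\beta(v,v)\neq0$. The element $s=s_v$ is odd, has degree $p$, and commutes with $\n$ because $\n v=0$. Example \ref{ex:const} gives a spectral map with $r=2$. We have $\Lambda u_0=zv$, $\Lambda f^kv=f^{k+1}v$ for $k<d$, and $\Lambda f^dv=-z\beta(v,v)u_0$. Hence $\Lambda^{d+2}u_0=-z^2\beta(v,v)u_0$, and $\Lambda^2$ has an eigenvalue $\lambda\neq0$. As $\Lambda^2$ is orthosymplectic, $-\lambda$ is also an eigenvalue.

It remains to check (C). By Lemma \ref{lem:center}, the centralizer of $\fa$ in $\g$ is zero. A vector $w\in V$ killed by $\fa$ is killed by the grading element, so it lies in $V_0$. If $w\neq0$, choose $w'\in V_0$ with $\langle w',w\rangle\neq0$. The element $v\wedge w'$ of $\g\cong\bigwedge^2V$ lies in $\g_p\subset\fa$ and sends $w$ to a nonzero multiple of $v$, a contradiction. Thus (C) holds, and Theorem \ref{thm:B} is proved. \qed

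\section{Example: $\g=\fsl(2|1)$}\label{sec:example}

We illustrate the construction in the smallest cases, where it returns known equations. Let $V$ have a basis $v_0,v_1,v_2$ of parities $\bar0,\bar1,\bar0$, with matrix units $e_{kl}$, and let $(x|y)=\str(xy)$. We take $f=e_{10}+e_{21}$. No nonzero odd element satisfies (A-4). Case 2 gives
\[
E=e_{02},\qquad s:=Af=e_{01}+e_{12},\qquad Ay=Ey+yE\quad(y\in\fa).
\]
The span of $s$ and $E$ is a complement of $[f,\n]$ in $\fb$. So $Q^c=s\otimes u+E\otimes\psi$, where $u$ is even and $\psi$ is odd. At $Q=Q^c$ the Lax operator is
\[
D+f+s\otimes(u+z)+E\otimes\psi ,
\]
and we have $\xi u=1$, $\xi\psi=0$.

For an odd $h\in\cW$, put $a=\delta h/\delta\psi$ and $b=\frac12\delta h/\delta u$. We apply Lemma \ref{lem:basic}(3) at $Q=Q^c$, choosing the gradient $X$ so that $[\cL,X]$ lies in the span of $s$ and $E$. Solving for $X$ degree by degree gives
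\begin{align*}
\cX^1_hu&=-b'''+\psi b+u''a-\tfrac12u'a'+ua'',\\
\cX^1_h\psi&=-\tfrac12a^{(5)}+\psi''a+\tfrac12\psi'a'+\tfrac32\psi a''+u''b-u'b'+2ub''.
\end{align*}
Consequently $\cX^2_hu=-a''$ and $\cX^2_h\psi=-2b''$.

The matrix $\Lambda^2$ is semisimple, with eigenvalues $0,2z,2z$. Let $h_k$ be the Hamiltonian attached to $C=z^{k-1}\Lambda^2$. Lemma \ref{lem:gradh} determines $\smallint h_1$, and Theorem \ref{thm:main}(3) determines the following ones:
\[
\smallint h_1=\smallint\psi,\qquad\smallint h_2=-\smallint u\psi,\qquad\smallint h_3=\smallint\big(u^2\psi-\tfrac14\psi\psi'-\tfrac14uu'''\big).
\]
The first flow is $D^2$, and the second is
\[
\frac{du}{dt_2}=\big(\tfrac12\psi'-u^2\big)'',\qquad\frac{d\psi}{dt_2}=\big(\tfrac12u'''-2u\psi\big)''.
\]
We recover the $N=2$, $a=4$ KdV hierarchy, see \cite{Liu}.

Setting $u=0$ in the Lax operator gives Case 4 for $\osp(1|2)\subset\osp(2|2)\cong\fsl(2|1)$. The elements $z^{k-1}\Lambda^2$ with $k$ odd lie in the twisted loop superalgebra. The Hamiltonian $-\frac14\smallint\psi\psi'$ generates
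\[
4\,\frac{d\psi}{dt_3}=\psi^{(6)}-3\psi'\psi''-3\psi\psi''',
\]
which is the super KdV equation for $-\psi$, in agreement with \cite{IK}.

\end{document}
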